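\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\ep}{\epsilon}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks[3]

\title{Orbital and Asymptotic Stability of Solitary Waves for the Adlam--Allen Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Adlam--Allen equations describe waves moving across a magnetic field in a cold collisionless plasma. They have a solitary wave of positive density for each Alfv\'en Mach number $1<c<2$. Allen, Frantzeskakis, Karachalios, Kevrekidis and Koukouloyannis conjectured that all of these waves are stable. We prove that each of them is spectrally stable, and is orbitally and asymptotically stable in the energy space. The Hessian of the natural action functional is infinitely indefinite, so unstable eigenvalues have to be excluded directly. We do this by a transformation that removes the double eigenvalue at the origin, followed by two weighted identities. No smallness of the amplitude and no spectral hypothesis is assumed.
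\end{abstract}

\section{Introduction}

The subject of this paper is the stability of solitary waves for the Adlam--Allen equations
\begin{equation}\label{e:AA}
R_t=u_x,\qquad u_t=-\tfrac12(B^2)_x,\qquad B_{xx}=RB-1,
\end{equation}
which govern planar motions of a cold quasineutral plasma perpendicular to a magnetic field \cite{AA1,AA2}. Here $x\in\R$ is a Lagrangian mass coordinate, $R$ is the reciprocal of the density, $u$ is the velocity and $B$ is the magnetic field. Units are chosen so that $(R,u,B)\to(1,0,1)$ at infinity, which makes the Alfv\'en speed equal to one. This is also the model from which Gardner and Morikawa derived the KdV equation \cite{GM}, a limit justified in \cite{PL}. For its Eulerian form, local well-posedness was proved in \cite{AG} and finite time blow-up of the density in \cite{BCK}. Dispersive shocks were recently studied in \cite{YCKK}.

In 1958, Adlam and Allen \cite{AA1} found an explicit solitary wave for each speed $1<c<2$. The density at the crest becomes infinite as $c\to2$. Allen, Frantzeskakis, Karachalios, Kevrekidis and Koukouloyannis \cite{AFKKK} observed that these waves are robust in simulations, and that they satisfy the slope conditions which decide stability for equations of KdV and Klein--Gordon type. They noted that neither criterion applies to \eqref{e:AA}, left a rigorous proof as an open question, and conjectured stability on the whole interval $1<c<2$. We know of no earlier stability theorem for these waves at any speed.

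Our goal is to prove this conjecture. The obstacle is that the waves are infinitely indefinite critical points of the energy--momentum functional, so the theory of Grillakis, Shatah and Strauss \cite{GSS} does not apply. In such problems one can instead use the exponentially weighted spaces of Pego and Weinstein \cite{PW}. This was done for lattices by Friesecke and Pego \cite{FP} and Mizumachi \cite{Miz}. The work closest to ours is that of Mizumachi, Pego and Quintero \cite{MPQ} on the Benney--Luke equation. They showed that spectral stability implies nonlinear stability, and verified spectral stability for small waves by comparison with KdV. Related results for small ion-acoustic waves appear in \cite{HS,BK,BCM}. Our passage from linear to nonlinear stability follows \cite{Miz,MPQ}.

The new part of the argument is the proof of spectral stability at finite amplitude. We first transform the eigenvalue problem so as to remove the generalized kernel. Transformed problems play a similar role in the work of Martel \cite{Mar} and of Kowalczyk, Martel and Mu\~noz \cite{KMM}. For $3/2\le c\le2$, the transformed system has a monotone Hermitian form, which excludes all nonzero eigenvalues in the closed right half plane. For $1<c\le3/2$, we use the vanishing of the symplectic flux to exclude nonzero imaginary eigenvalues. Continuation in $c$ joins the two ranges.

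The paper is organized as follows. Section \ref{S:waves} describes the solitary waves and the Hamiltonian structure. Section \ref{S:spec} treats the linearized operator and ends with its spectral and linear stability, Theorem \ref{T:lin}. The nonlinear analysis is in Section \ref{S:nonlin}, where we state and prove our main result, Theorem \ref{T:main}.

\section{Solitary Wave Solutions}\label{S:waves}

We first give a parameterization of the waves that makes the later calculations algebraic. We then write \eqref{e:AA} as a Hamiltonian ODE in the energy space.

\subsection{Parameterization of the Solitary Waves}

Fix $1<c\le2$, and set $\ep=1/c$ and $\gamma=\sqrt{1-\ep^2}$. Primes on functions denote derivatives in $\xi=x-ct$. Let $\theta$ solve $\theta'=\cos\theta-\ep$ with $\theta(0)=0$, and put
\[
C=\cos\theta,\qquad S=\sin\theta,\qquad d=C-\ep,\qquad \beta=C+d,\qquad \rho=2Cd=\tfrac12(\beta^2-\ep^2).
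\]
Then $S'=Cd$ and $C'=d'=-Sd$. The function $S$ increases from $-\gamma$ to $\gamma$, and $d=\gamma^2/(\ep+\cosh\gamma\xi)$. Since $\beta''=(1-\rho)\beta-\ep$, the functions
\begin{equation}\label{e:wave}
R_c=1-\rho,\qquad u_c=c\rho,\qquad B_c=c\beta=1+\frac{2(c^2-1)}{1+c\cosh\gamma\xi}
\end{equation}
solve \eqref{e:AA}. This is the Adlam--Allen wave. Note that $\min R_c=2/c-1$.

We will also use the quantities
\[
\tau=S^2,\qquad \delta=\frac dC=1-\frac\ep C,\qquad \mu=-\frac{\rho'}{\rho}=S(1+\delta),\qquad \Pi=1+\delta+2\tau\delta,
\]
which satisfy
\begin{equation}\label{e:rules}
S'=(1-\tau)\delta,\quad \delta'=-S\delta(1-\delta),\quad \mu'=\delta(1+\delta-2\tau),\quad \ep^2=(1-\tau)(1-\delta)^2 .
\end{equation}

\subsection{Solitary Waves as Critical Points}

Write $\eta=R-1$, $b=B-1$ and $w=(\eta,u)$. The energy space is $\X=H^{-1}(\R)\times L^2(\R)$, with norm $\|\cdot\|$. Consider the open subset of $\X$ on which
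\[
\Lambda_\eta=1+\eta-\partial_x^2:H^1\to H^{-1}
\]
is coercive. There, the last equation in \eqref{e:AA} determines $b=-\Lambda_\eta^{-1}\eta\in H^1$ as an analytic function of $\eta$. The energy
\[
H(w)=\tfrac12\|u\|_{L^2}^2+\tfrac12\langle\Lambda_\eta^{-1}\eta,\eta\rangle
\]
has derivatives $H'(w)=(-b-b^2/2,\,u)$ and $H''(w)=\operatorname{diag}(B\Lambda_\eta^{-1}B,\,1)$. Thus \eqref{e:AA} becomes
\begin{equation}\label{e:ham}
w_t=\NN(w):=JH'(w),\qquad J=\begin{pmatrix}0&\partial_x\\ \partial_x&0\end{pmatrix}.
\end{equation}
The map $J:\X^*\to\X$ is bounded, so \eqref{e:ham} is an ODE with an analytic vector field. It has unique local solutions, and they conserve $H$.

The wave \eqref{e:wave} corresponds to $\phi_c=(-\rho,c\rho)$. For $0\le s\le1$ we have
\begin{equation}\label{e:coerc}
\Lambda_{-s\rho}\ge\Lambda_{-\rho}=(-\partial+S)(\partial+S)+\ep C\ge\ep^2 .
\end{equation}
Hence $\phi_c$ lies in the open set above. Since $B_c\ge 1$, the form $H''$ is coercive on $\X$ near $\phi_c$, as it is near $0$.

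The identity $H'(\phi_c)=(-c^2\rho,c\rho)$ says that $\phi_c$ is a critical point of $H+c\int\eta u\,dx$. The second term is not controlled by the energy, and it makes the Hessian infinitely indefinite. The same identity gives the Vakhitov--Kolokolov type condition observed in \cite{AFKKK}:
\begin{equation}\label{e:VK}
\frac d{dc}H(\phi_c)=c\,\frac d{dc}\left(c\int_\R\rho^2\,d\xi\right)>0 .
\end{equation}
Indeed, $\int\rho^2d\xi=4\int_{-\pi/2}^{\pi/2}\cos^2\theta\,(\cos\theta-\ep)_+\,d\theta$ increases with $c$.

\section{Spectral Properties of $\LL_c$}\label{S:spec}

For $0<\alpha<\gamma$, let $\X_\alpha$ be the space with norm $\|w\|_\alpha=\|e^{\alpha\xi}w\|$, and define $L^2_\alpha$ and $H^1_\alpha$ in the same way. In this section we study the linearization
\[
\LL_c=c\partial_\xi+JH''(\phi_c)
\]
on $\X_\alpha$, with domain $L^2_\alpha\times H^1_\alpha$. The Green function of $\Lambda_{-\rho}$ is $O(e^{-|\xi-\xi'|})$, and the second term is bounded on $\X_\alpha$. In particular, $\LL_c$ generates a $C_0$ group.

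\subsection{Preliminary Results on the Spectrum}

The limit of $\LL_c$ at spatial infinity acts on exponentials $e^{\nu\xi}$ with eigenvalues $\lambda_\pm(\nu)=c\nu\pm\nu(1-\nu^2)^{-1/2}$. The function $\nu(1-\nu^2)^{-1/2}$ is imaginary on $i\R$ and has derivative $(1-\nu^2)^{-3/2}$. Integrating horizontally and using $|1-\nu^2|\ge1-(\re\nu)^2$, we obtain
\begin{equation}\label{e:gap}
\re\lambda_\pm(\nu)\le-\alpha\left(c-\frac1{\sqrt{1-\alpha^2}}\right)<0\qquad\text{if }\re\nu=-\alpha\in(-\gamma,0).
\end{equation}

\begin{lemma}\label{L:basic}
Let $1<c\le2$ and $0<\alpha<\gamma$.
\begin{enumerate}
\item[(i)] The resolvent of $\LL_c$ exists and is uniformly bounded for $\re\lambda\ge0$ and $|\lambda|$ large, locally uniformly in $c$.
\item[(ii)] In some half plane $\re\lambda>-\omega_0$ with $\omega_0>0$, the spectrum consists of isolated eigenvalues of finite multiplicity.
\item[(iii)] The generalized kernel is spanned by $\phi_c'$ and $\partial_c\phi_c$.
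\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\X_\alpha$ with $L^2_\alpha\times L^2_\alpha$ by writing $\eta=(1+\partial)\Xi$. If $\psi=\Lambda_{-\rho}^{-1}(B_c\eta)$, then $\psi'+B_c\Xi\in H^1_\alpha$. Therefore
\[
\LL_c=c\partial+M+\mathcal K,\qquad M=\begin{pmatrix}0&1\\-B_c^2&0\end{pmatrix},
\]
with $\mathcal K$ bounded from $L^2_\alpha$ to $H^1_\alpha$. The matrix $M$ is an integrable perturbation of a constant skew matrix, so the propagator $\mathcal G(\xi,\xi')$ of $cY'=-MY$ is uniformly bounded. It follows that
\[
\mathcal R_0(\lambda)f:=(\lambda-c\partial-M)^{-1}f=\frac1c\int_\xi^\infty e^{\lambda(\xi-\xi')/c}\mathcal G(\xi,\xi')f(\xi')\,d\xi'
\]
is uniformly bounded on $L^2_\alpha$ for $\re\lambda\ge0$. From $\lambda\mathcal R_0=1+\mathcal R_0(c\partial+M)$ we get $\|\mathcal R_0\mathcal K\|=O(|\lambda|^{-1})$, which proves (i).

The difference between $\LL_c$ and its limit at infinity is relatively compact. Thus (ii) follows from \eqref{e:gap} and the analytic Fredholm theorem.

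For an element $(\eta,u)$ of the kernel, let $b=-\Lambda_{-\rho}^{-1}(B_c\eta)$. Then $u=-c\eta=\beta b$ and $b''=(1-\rho-\beta^2)b$. The solutions of this equation that decay at $+\infty$ are the multiples of $\beta'$, so the kernel is spanned by $\phi_c'$. Differentiating $c\phi_c'+\NN(\phi_c)=0$ in $c$ gives $\LL_c\partial_c\phi_c=-\phi_c'$. The same profile equation gives
\begin{equation}\label{e:adj}
\langle H'(\phi_c),\LL_cv\rangle=0\qquad\text{for all }v.
\end{equation}
By \eqref{e:VK}, $\partial_c\phi_c$ is therefore not in the range of $\LL_c$. This proves (iii).
\end{proof}

\subsection{A Transformation of the Eigenvalue Problem}

Suppose that $\lambda=c\kappa\ne0$ is an eigenvalue with $\re\kappa\ge0$, and write $D=\partial_\xi-\kappa$. The next lemma replaces the eigenvalue problem by one that is not degenerate at $\kappa=0$.

\begin{lemma}\label{L:transform}
There are smooth functions $F,X,j$, with $(F,X)\not\equiv0$, such that $U=F'$, $q=DF$ and $y=j-X$ satisfy
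\begin{equation}\label{e:sys}
\begin{aligned}
DU=q'&=\Pi y+\mu U-2S\delta q,\\
DX&=U-\delta q+\mu y,\\
j'&=(1-\delta)q+\delta U+2S\delta y.
\end{aligned}
\end{equation}
These functions and their derivatives are $O(e^{-\alpha'\xi})$ on $\R$ for every $\alpha'\in(0,\gamma)$.
\end{lemma}

\begin{proof}
Let $(\eta,u)$ be an eigenfunction. Since $\partial$ is invertible in the weighted spaces, we may set $\psi=\partial^{-1}u$, $X_0=-c\,\partial^{-1}\eta$ and $b=-\Lambda_{-\rho}^{-1}(B_c\eta)$. Then
\begin{equation}\label{e:ode}
D\psi=\beta b,\qquad DX_0=\psi',\qquad b''=(1-\rho)b-\beta X_0'.
\end{equation}
This is a first order system for $(\psi,X_0,b,b')\in L^2_\alpha$ whose coefficients converge exponentially. By \eqref{e:gap}, the limiting system has no exponent with real part in $(-\gamma,0)$. Hence the solution is $O(e^{-\alpha'\xi})$ for every $\alpha'\in(0,\gamma)$.

Define
\[
z=\kappa\psi,\quad s=X_0-\psi,\quad p=Cb+S\psi,\quad \zeta=b'+Sb+d\psi,\quad r=z+(1+\delta)p.
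\]
Differentiating and using \eqref{e:ode} gives
\[
Ds=z,\qquad z'=\kappa r-\mu z,\qquad p'=C\zeta+Sz,\qquad \zeta'=S\zeta-Cz-2dp-\beta s'.
\]
Consequently $e_0=dp-S\zeta+Cz$ satisfies $e_0'=Se_0+\kappa C(r+\mu s)$. Now set
\[
F=\frac{e_0}{\kappa C},\qquad X=s+F,\qquad j=\frac{\zeta+\beta X}C .
\]
We find successively
\[
U=r+\mu X,\qquad q=U-e_0/C=p+Sj,\qquad z=U-(1+\delta)q+\mu y .
\]
The second equation in \eqref{e:sys} is $DX=z+q$. The third follows from
\[
(Cj)'=S\zeta-Cz-2dp+\beta U-2SdX=\ep q+dU+Sd(j-2X).
\]
The first follows from $q'=p'+Cdj+Sj'=C\beta y+Sz+Sj'$.

Finally, if $F=X=0$, then $U=q=0$, and so $y=0$ by \eqref{e:sys}. This forces $z=s=0$, so that $\psi=X_0=0$ and the eigenfunction vanishes.
\end{proof}

\subsection{Waves with $3/2\le c\le2$}

For the faster waves, a single Hermitian form is monotone along \eqref{e:sys} for all $\re\kappa\ge0$.

\begin{proposition}\label{P:fast}
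If $3/2\le c\le2$, then $\LL_c$ has no nonzero eigenvalue with $\re\lambda\ge0$.
\end{proposition}

\begin{proof}
Suppose otherwise, and take the solution given by Lemma \ref{L:transform}. With $Y=X-\frac45SU$, the system \eqref{e:sys} becomes
\begin{align*}
DU=q'&=\Pi(j-Y)-g_1U-g_2q,\\
DY&=m_1U-m_2q-g_1(j-Y),\\
j'&=(1-\delta)q+m_2U+g_2(j-Y),
\end{align*}
where
\begin{gather*}
m_1=1-\tfrac{24}{25}\tau-\tfrac45\delta-\tfrac4{25}\tau\delta+\tfrac{32}{25}\tau^2\delta,\qquad m_2=\delta-\tfrac85\tau\delta,\\
g_1=\tfrac15S(8\tau\delta-1-\delta),\qquad g_2=2S\delta .
\end{gather*}
Let
\[
\Phi=\tfrac3{10}|U|^2+\tfrac56|Y|^2+\re(\bar qj).
\]
Define $\mathbf z=(z_0,z_1,z_2,q)$ by $U=z_1+z_2$, $Y=\frac35(z_2-z_1)$ and $j=z_0-\frac35z_1$. Then
\begin{equation}\label{e:mono}
\Phi'+\tfrac54\Phi=\re\kappa\left(\tfrac35|U|^2+\tfrac53|Y|^2\right)+\mathbf z^*\mathbf M\mathbf z,
\end{equation}
with
\[
\mathbf M=\begin{pmatrix}
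\Pi&0&-g_1&\frac58\\[2pt]
0&\frac34-m_1&-\frac35g_1&m_2-\frac38\\[2pt]
-g_1&-\frac35g_1&\frac34+m_1-\frac9{25}\Pi&-\frac35g_2\\[2pt]
\frac58&m_2-\frac38&-\frac35g_2&1-\delta
\end{pmatrix}.
\]
We have $\gamma\ge\sqrt5/3>5/8$, so $e^{5\xi/4}\Phi$ tends to zero at both ends of the line. If $\mathbf M$ is positive definite, then \eqref{e:mono} forces $\mathbf z=0$. This gives $X=0$ and $F=(U-q)/\kappa=0$, a contradiction.

It remains to prove that $\mathbf M>0$. We reduce this by convexity to fifteen rational matrices. The explicit factor $S$ in $g_1$ and $g_2$ multiplies exactly the off-diagonal entries of the third row and column, and changing its sign gives a congruent matrix. Since $|S|\le\frac14+\tau$, it suffices to treat the matrix $\widehat{\mathbf M}$ in which this factor is replaced by $\frac14+\tau$. This matrix is an affine function of
\[
\mathbf p=(\tau,\ \delta,\ \tau\delta,\ \tau^2\delta).
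\]

For $\frac12\le\ep\le\frac23$ we have $0\le\tau\le\frac34$, and the point $(\tau,\delta)$ lies between the broken lines with vertices
\[
(0,.51),\ (.3,.42),\ (.75,.15)\qquad\text{and}\qquad(0,.33),\ (.33,.18),\ (.555,0),\ (.75,0).
\]
For the upper line, use $\delta\le1-\frac1{2C}$ and the inequality $\frac1{2C}+kC^2\ge3(k/16)^{1/3}$ with $k=.3$ and $k=.6$. For the lower line, use $\delta\ge0$ and $\delta\ge1-\frac23(1-\tau)^{-1/2}$. The last function is concave and lies above the first three vertices.

Since $\widehat{\mathbf M}$ is affine in $\delta$, we need only consider the five segments of these lines. On the segment from $(\tau_0,\delta_0)$ to $(\tau_1,\delta_1)$, the vector $\mathbf p$ is a polynomial of degree at most three. It therefore lies in the convex hull of its four cubic Bernstein coefficients. These are the two endpoint values, the point
\[
\tfrac13\left(2\tau_0+\tau_1,\ 2\delta_0+\delta_1,\ \tau_0\delta_0+\tau_0\delta_1+\tau_1\delta_0,\ \tau_0^2\delta_1+2\tau_0\tau_1\delta_0\right),
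\]
and the same point with the indices exchanged. On the segment $\delta=0$ the endpoints suffice. Table \ref{Tab} lists all of these points, together with the last three pivots of Gaussian elimination for $\widehat{\mathbf M}$. The first pivot is $\Pi\ge1$. All pivots are positive, which completes the proof.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{llll|ccc}
$\tau$&$\delta$&$\tau\delta$&$\tau^2\delta$&pivot 2&pivot 3&pivot 4\\ \hline
0&.51&0&0&.158&.781&.052\\
.1&.48&.051&0&.238&.677&.183\\
.2&.45&.093&.0153&.297&.604&.178\\
.3&.42&.126&.0378&.345&.548&.130\\
.45&.33&.162&.0675&.385&.518&.029\\
.6&.24&.1575&.10125&.413&.526&.015\\
.75&.15&.1125&.084375&.500&.501&.174\\ \hline
0&.33&0&0&.014&.890&.231\\
.11&.28&.0363&0&.085&.896&.149\\
.22&.23&.0561&.011979&.138&.859&.071\\
.33&.18&.0594&.019602&.195&.819&.078\\
.405&.12&.0531&.021978&.215&.822&.019\\
.48&.06&.0333&.0184815&.240&.823&.028\\
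.555&0&0&0&.282&.798&.111\\
.75&0&0&0&.470&.599&.308
\end{tabular}
\caption{The first four columns give the exact values to be substituted for the four monomials in $\widehat{\mathbf M}$. The pivots are rational numbers, rounded down to three decimals.}\label{Tab}
\end{table}

\subsection{Waves with $1<c\le3/2$}

For the slower waves we consider only imaginary eigenvalues. Throughout this subsection $\ep\ge\frac23$. Set
\begin{gather*}
a=1/\Pi,\qquad \nu_1=a\mu,\qquad \nu_2=2aS\delta,\\
n=\delta-2S\delta\nu_1,\qquad m=1-\mu\nu_1-\nu_1',\qquad l=\delta-2S\delta\nu_2+\nu_2',\qquad m_*=m-\ep^2,
\end{gather*}
and
\begin{equation}\label{e:Gamma}
\Gamma=1-l+2n-m=\delta+aS^2(1-\delta)^2+\big(aS(1-\delta)\big)'.
\end{equation}
We begin by constructing a weight.

\begin{lemma}\label{L:weight}
Let $f=f_1-\ep^2/(2\gamma)$, where $f_1=\rho^{-1}\int_{-\gamma}^S(1-s^2)\,ds$. Then $f$ and its derivatives are $O(e^{\gamma\xi})$ on $\R$, and
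\[
(af'')'=\Gamma f',\qquad 0<\gamma f\le f'.
\]
\end{lemma}

\begin{proof}
We have $f'=\frac12C^2+\mu f_1$. By \eqref{e:rules},
\[
f''=\Pi\delta f_1+S(1-\delta)f',\qquad(\delta f_1)'=\delta f'-S(1-\delta)\delta f_1 .
\]
These identities and \eqref{e:Gamma} give the differential equation. Next, put $N_0=\frac12(C^2+\ep^2)\ge C\ep$ and $N_1=(S+\gamma)^2$. Since $d(C+\ep)=\gamma^2-S^2$,
\[
f_1=\frac{C+\ep}{2C(\gamma-S)}\left(N_0+\frac{N_1}6\right).
\]
This exceeds $\ep^2/(2\gamma)$ and tends to that value as $S\to-\gamma$. The formula also gives the growth bounds. Finally,
\[
2(f'-\gamma f)=2N_0-C^{-2}\left(N_0+\tfrac16N_1\right)\left(C^2+C\ep-S^2-S\gamma\right).
\]
The last factor is at most $2C^2-\frac12N_1$. Hence the right side is at least $N_1\big(\frac{N_0}{2C^2}-\frac13\big)$, which is nonnegative because $3\ep^2\ge C^2$.
\end{proof}

The next lemma contains all the estimates needed in this range of speeds.

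\begin{lemma}\label{L:pos}
For $0\le T\le1/\gamma$, the symmetric matrix with entries
\begin{gather*}
P_{11}=a+Ta'-\frac{T^2m_*^2}{\ep^2},\qquad P_{12}=T(l-m_*)-\frac{T^2m_*n'}{\ep^2},\\
P_{22}=2-(l-m_*)-2n-2Tn'-\frac{(Tn')^2}{\ep^2}
\end{gather*}
is positive definite at every $\xi$.
\end{lemma}

\begin{proof}
By \eqref{e:rules}, $\Pi'=S\delta\pi_1$ with $\pi_1=5\delta-1-2\tau(1+\delta)$. Put
\[
r_0=a(1+\delta+6\delta^2),\qquad G=2(1-\delta)+a(1+\delta)\pi_1=1+3\delta-2\tau r_0 .
\]
Carrying out the differentiations in the definitions gives
\begin{equation}\label{e:formulas}
\begin{gathered}
n=a\delta(1+\delta-2\tau),\qquad l=a\delta G,\qquad n'=-\mu l,\\
m_*=a\delta\left[\ep C(1+\delta)+\tau(G-2\ep^2)\right],\\
l-m_*=a\delta(1-\tau)\left[3\delta+\delta^2-2\tau\big(r_0-(1-\delta)^2\big)\right].
\end{gathered}
\end{equation}

Since $\ep\ge\frac23$, we have $\delta\le\frac13(1-\tau)$ and $\tau\le\frac59-\frac89\delta$. It follows that $\frac8{11}\le a\le1$, that $a\delta\le\frac14$, and that $1-2\tau\delta\le r_0\le1+\frac32\delta$. The last bounds give
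\[
1-2\tau\le G\le2(1-\tau).
\]
Let $\sigma=1-\tau/\gamma^2\in(0,1]$ and $k=\sigma\sqrt{1-\sigma}$. Then
\[
\delta\le1-\ep,\qquad \delta(1-\tau)=\frac{C\gamma^2\sigma}{C+\ep}\le(1-\ep)\sigma,\qquad T(1-\ep)\le\frac1{\sqrt5},\qquad T|S|\le\sqrt{1-\sigma}.
\]
The last bracket in \eqref{e:formulas} lies between $-\frac89\delta$ and $3\delta+\delta^2$. We conclude that
\begin{equation}\label{e:b1}
n\le\tfrac13\sigma,\qquad T|n'|\le\tfrac23k,\qquad |l-m_*|\le\tfrac56(1-\ep)\sigma .
\end{equation}
The bracket in the formula for $m_*$ is at least $(1-2\tau)(\ep^2+\tau)\ge-\frac19$, and at most $\ep C\Pi+2\delta\tau(1-\tau)$. Thus
\[
-\tfrac19\le m_*/\delta\le\ep\left(1-\tfrac12\tau+\tfrac34\tau(1-\tau)\right)\le\tfrac{49}{48}\ep,
\]
and so $T|m_*|/\ep\le.457$. Moreover, $-\frac{19}9+\frac{17}3\delta\le\pi_1\le\frac23$. This gives $\delta|\pi_1|\le\frac29$ and $T|a'|\le\frac29a^2$. Combining these bounds with \eqref{e:b1}, we obtain
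\[
P_{11}\ge a-\tfrac29a^2-(.457)^2>.4,\qquad |P_{12}|\le.373\sigma+.457k,\qquad P_{22}\ge2-\tfrac{17}{18}\sigma-\tfrac43k-k^2 .
\]
The function $k(\sigma)$ is concave. Its maximum and its tangent at $\sigma=.84$ give $k\le.385$ and $k\le.882-.65\sigma$. Hence $|P_{12}|\le.48$. Also
\[
\tfrac43k+k^2\le1.72k\le1.46(.882-.65\sigma)+(.26)(.385),
\]
so $P_{22}\ge.61$. Since $(.48)^2<(.4)(.61)$, the lemma follows.
\end{proof}

\begin{proposition}\label{P:slow}
If $1<c\le3/2$, then $\LL_c$ has no nonzero imaginary eigenvalue.
\end{proposition}

\begin{proof}
Suppose that $\kappa=i\omega\ne0$ in Lemma \ref{L:transform}. In the variables $\hat Y=X-\nu_1U$, $\hat Z=j-\nu_2q$ and $\hat y=\hat Z-\hat Y$, the system \eqref{e:sys} reads
\begin{equation}\label{e:sys2}
aDU=aq'=\hat y,\qquad D\hat Y=mU-nq,\qquad\hat Z'=(1-l)q+nU .
\end{equation}
Let $e=U-q=i\omega F$. By \eqref{e:sys2}, the symplectic flux $\im(\bar q\hat Z-\bar U\hat Y)=\im(\bar U\hat y-\bar e\hat Z)$ is constant. It vanishes at $+\infty$, so
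\begin{equation}\label{e:flux}
\im(\bar U\hat y)=-\omega\re(\bar F\hat Z).
\end{equation}
The function $A=\frac12(|q|^2-|U|^2)$ satisfies $aA'=-\re(\bar e\hat y)$. We differentiate again, using \eqref{e:flux}, $e'=i\omega U$, and
\[
\hat y'=\tfrac12\Gamma(U+q)-\tfrac12(1-l+m)e-i\omega\hat Y .
\]
With $Y=\hat Y+nF$ and $Z=\hat Z-nF$, the result is
\[
(aA')'-\Gamma A=\omega^2\left[\tfrac12(1-l+m)|F|^2+\re\big(\bar F(Y+Z)\big)\right].
\]
Multiply by $f'$ and integrate. Lemmas \ref{L:transform} and \ref{L:weight} show that there are no boundary terms and that the left side integrates to zero. After dividing by $\omega^2$, we have
\begin{equation}\label{e:id1}
\int_\R f'\left[\tfrac12(1-l+m)|F|^2+\re\big(\bar F(Y+Z)\big)\right]d\xi=0 .
\end{equation}

We eliminate $Z$ by a second identity. Let
\[
\mathcal E=\tfrac12\left(a|U|^2+\ep^{-2}|Y|^2+(1-2n)|F|^2\right)-\re(\bar FZ).
\]
We have $aDU=Z-Y+2nF$, $DY=mU+n'F$ and $Z'=(1-l)q-n'F$. Since also $\re(\bar Fq)=\re(\bar FU)$,
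\[
\mathcal E'=\tfrac12a'|U|^2+\ep^{-2}\re\big(\bar Y(m_*U+n'F)\big)+l\re(\bar FU).
\]
Add $\int(f\mathcal E)'d\xi=0$ to \eqref{e:id1} and complete the square in $Y$. With $T=f/f'$, this gives
\[
\int_\R f'\left[\ep^{-2}\left|Y+Tm_*U+(\ep^2+Tn')F\right|^2+P_{11}|U|^2+2P_{12}\re(\bar FU)+P_{22}|F|^2\right]d\xi=0 .
\]
By Lemmas \ref{L:weight} and \ref{L:pos}, $F=U=Y=0$. Then $X=0$ as well, which contradicts Lemma \ref{L:transform}.
\end{proof}

\subsection{Spectral and Linear Stability}

Let $\mathcal P_c$ be the spectral projection of $\LL_c$ onto its generalized kernel.

\begin{theorem}\label{T:lin}
Let $1<c\le2$ and $0<\alpha<\gamma$. The only spectrum of $\LL_c$ on $\X_\alpha$ in $\re\lambda\ge0$ is the double eigenvalue at the origin. Moreover, there are $K,\omega_1>0$ such that
\begin{equation}\label{e:decay}
\|e^{t\LL_c}(1-\mathcal P_c)v\|_\alpha\le Ke^{-\omega_1t}\|v\|_\alpha\qquad\text{for all }t\ge0 .
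\end{equation}
\end{theorem}

\begin{proof}
Let the speed $\tilde c$ vary in $[c,2]$. The same $\alpha$ is admissible throughout, and $\tilde c^{-1}\LL_{\tilde c}-\partial$ is a bounded operator depending continuously on $\tilde c$. By Lemma \ref{L:basic} and Propositions \ref{P:fast} and \ref{P:slow}, the only spectrum on $i\R$ is the origin, which always has multiplicity two. Eigenvalues therefore cannot enter or leave the open right half plane through $i\R$. By Lemma \ref{L:basic}(i) they cannot do so through infinity. Their total multiplicity is thus independent of $\tilde c$, and it is zero at $\tilde c=2$ by Proposition \ref{P:fast}.

It follows that the resolvent, restricted to the range of $1-\mathcal P_c$, is uniformly bounded on $\re\lambda\ge0$. By the Gearhart--Pr\"uss theorem \cite{Pr}, a $C_0$ semigroup on a Hilbert space whose generator has this property decays exponentially.
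\end{proof}

\section{Orbital and Asymptotic Stability Analysis}\label{S:nonlin}

Fix $c_0\in(1,2)$ and a small $\alpha>0$ with $2\alpha<\gamma(c_0)$. Following Mizumachi \cite{Miz}, we split a perturbation into a small solution of \eqref{e:ham} and a remainder in $\X_\alpha$. The auxiliary variables of Section \ref{S:spec} are no longer needed. The letter $K$ denotes constants depending only on $c_0$ and $\alpha$, and we use the weights
\[
\chi(\xi)=\sech(\alpha\xi),\qquad\Theta(\xi)=(1+\tanh\alpha\xi)^{1/2}.
\]

\subsection{Weighted Estimates}

Let $\mathcal U$ be a small uniform neighborhood in $\X$ of the set $\{s\phi_{c_0}(\cdot-x_0):0\le s\le1,\ x_0\in\R\}$. By \eqref{e:coerc}, $\Lambda_\eta$ is uniformly coercive on $\mathcal U$. Call a smooth weight $\varphi>0$ admissible if $|\varphi'|\le2\alpha\varphi$. For such a weight, $\varphi\Lambda_\eta\varphi^{-1}-\Lambda_\eta$ has norm $O(\alpha)$ from $H^1$ to $H^{-1}$. Thus $\Lambda_\eta^{-1}$ is bounded in the corresponding weighted norms when $\alpha$ is small.

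The derivatives of $\NN$ are built from $\Lambda_\eta^{-1}$, $\partial_x$ and the products $H^1\times H^{\pm1}\to H^{\pm1}$. Hence, for $w\in\mathcal U$ and admissible weights $\varphi_1$, $\varphi_2$ and $\varphi=\varphi_1\varphi_2$,
\begin{equation}\label{e:tame}
\|\varphi\,\NN'(w)v\|\le K\|\varphi v\|,\qquad\|\varphi\,\NN''(w)[v_1,v_2]\|\le K\|\varphi_1v_1\|\,\|\varphi_2v_2\|.
\end{equation}

The next lemma says that small solutions fall behind any supersonic observer. It is a monotonicity estimate of the type used in \cite{MM,Miz,MPQ}.

\begin{lemma}\label{L:small}
Let $g$ solve \eqref{e:ham} with $\|g(0)\|=\eps$ sufficiently small. Then $g$ is global and $\|g(t)\|\le K\eps$. If $y\in C^1[0,t_*)$ and $\dot y\ge(1+3c_0)/4$, then
\[
\int_0^{t_*}\|\chi\,g(\cdot+y(t),t)\|^2dt\le K\eps^2 .
\]
If in addition $t_*=\infty$, then $\|\Theta\,g(\cdot+y(t),t)\|\to0$ as $t\to\infty$.
\end{lemma}

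\begin{proof}
The first claim follows from the conservation of $H$ and its coercivity near $0$. Write $g=(\eta,u)$. In the sense of distributions, $\mathsf e_t+\mathsf f_x=0$, where
\[
\mathsf e=\tfrac12u^2-\eta\left(b+\tfrac12b^2\right)-\tfrac12(b_x^2+b^2),\qquad\mathsf f=u\left(b+\tfrac12b^2\right)+b_xb_t .
\]
Here $(1-\partial_x^2)b=-\eta-\eta b$ and $b_t=-\Lambda_\eta^{-1}(Bu_x)$. Let $\varphi$ be a translate of $\chi$ or $\Theta$. Commuting $\varphi$ with these operators gives
\begin{align*}
\int\varphi^2\mathsf e\,dx&=\left(\tfrac12+O(\alpha+\eps)\right)\|\varphi g\|^2,\\
\int\varphi^2\mathsf f\,dx&=-\langle\varphi\eta,(1-\partial_x^2)^{-2}\varphi u\rangle+O(\alpha+\eps)\|\varphi g\|^2\le\left(\tfrac12+O(\alpha+\eps)\right)\|\varphi g\|^2,
\end{align*}
with absolute implied constants. Put $c_1=(1+c_0)/2$ and recall that $(\Theta^2)'=\alpha\chi^2$. For small $\alpha$ and $\eps$, and any path with $\dot y_1\ge c_1$, we obtain
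\[
\frac d{dt}\int\Theta^2(x-y_1)\,\mathsf e\,dx=\alpha\int\chi^2(x-y_1)(\mathsf f-\dot y_1\mathsf e)\,dx\le-\frac{\alpha(c_1-1)}4\|\chi(\cdot-y_1)g\|^2 .
\]
The choice $y_1=y$ gives the integral bound. The choice $y_1=c_1t+x_0$, which is eventually smaller than $y(t)$, gives
\[
\limsup_{t\to\infty}\|\Theta(\cdot-y(t))g(t)\|\le K\|\Theta(\cdot-x_0)g(0)\|.
\]
The right side tends to zero as $x_0\to\infty$.
\end{proof}

\subsection{The Stability Result}

We now combine Theorem \ref{T:lin} with Lemma \ref{L:small} and the conservation of energy.

\begin{theorem}[Main Result]\label{T:main}
For every $c_0\in(1,2)$ there are constants $\alpha,\eps_*,K>0$ with the following property. If $w_0\in\X$ and $\eps=\|w_0-\phi_{c_0}\|\le\eps_*$, then the solution $w=(R-1,u)$ of \eqref{e:AA} with $w(0)=w_0$ exists for all $t\ge0$. Moreover, there are a speed $c_+$ and a function $y\in C^1[0,\infty)$ such that
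\begin{equation}\label{e:orbital}
\sup_{t\ge0}\|w(t)-\phi_{c_0}(\cdot-y(t))\|+|c_+-c_0|\le K\eps
\end{equation}
and, as $t\to\infty$,
\begin{equation}\label{e:asymptotic}
\dot y(t)\to c_+,\qquad\big\|\Theta\,\big(w(\cdot+y(t),t)-\phi_{c_+}\big)\big\|\to0 .
\end{equation}
\end{theorem}

\begin{proof}
Write $\LL=\LL_{c_0}$ and $\mathcal P=\mathcal P_{c_0}$, and let $g$ solve \eqref{e:ham} with $g(0)=w_0-\phi_{c_0}$. The difference $w-g$ starts at $\phi_{c_0}$ and solves a linear ODE with coefficient $\int_0^1\NN'(g+s(w-g))\,ds$. By \eqref{e:tame}, it is a $C^1$ curve in $\X\cap\X_\alpha$ as long as $w$ stays near the orbit of $\phi_{c_0}$.

The operator $\mathcal P\partial_\xi$ extends boundedly to $\X_\alpha$. By Lemma \ref{L:basic}(iii) and the implicit function theorem, there are $C^1$ functions $c(t)$ and $y(t)$ such that
\[
w(\cdot+y(t),t)=\phi_{c(t)}+\tilde g+h,\qquad\tilde g=g(\cdot+y(t),t),\qquad\mathcal Ph=0,
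\]
with $c(0)=c_0$, $y(0)=0$ and $h(0)=0$. Fix a small $\eps_1>0$, and take $\eps_*$ much smaller. Let $[0,t_*)$ be the maximal interval on which this decomposition exists and
\begin{equation}\label{e:boot}
|c-c_0|+\|h\|+\|h\|_\alpha<\eps_1 .
\end{equation}

We first estimate $h$ in $\X_\alpha$. It satisfies, in the mild sense,
\begin{equation}\label{e:h}
h_t=\frac{\dot y}{c_0}\LL h+(\dot y-c)\phi_c'-\dot c\,\partial_c\phi_c+\Big(1-\frac{\dot y}{c_0}\Big)\NN'(\phi_{c_0})h+\mathcal R,
\end{equation}
where $\mathcal R=\NN(\phi_c+\tilde g+h)-\NN(\phi_c)-\NN(\tilde g)-\NN'(\phi_{c_0})h$. Since $\NN(0)=0$,
\[
\NN(\phi_c+\tilde g)-\NN(\phi_c)-\NN(\tilde g)=\int_0^1\!\!\int_0^1\NN''(s\phi_c+s'\tilde g)[\phi_c,\tilde g]\,ds\,ds' .
\]
We apply \eqref{e:tame} to this term with $\varphi_1=e^{\alpha\xi}/\chi$ and $\varphi_2=\chi$, noting that $\varphi_1\phi_c\in\X$ because $2\alpha<\gamma$. For the rest of $\mathcal R$ we use the weights $1$ and $e^{\alpha\xi}$. This gives
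\[
\|\mathcal R\|_\alpha\le K\left(\eps_1\|h\|_\alpha+\|\chi\tilde g\|\right).
\]
Applying $\mathcal P$ to \eqref{e:h} now yields
\begin{equation}\label{e:mod}
|\dot y-c|+|\dot c|\le K\left(\eps_1\|h\|_\alpha+\|\chi\tilde g\|\right).
\end{equation}
In particular, $\dot y$ is close to $c_0$ and Lemma \ref{L:small} applies.

Next apply $1-\mathcal P$ to \eqref{e:h}. This projection maps $\phi_c'$ and $\partial_c\phi_c$ to vectors of size $O(|c-c_0|)$. The propagator of the first term is $\exp\big(c_0^{-1}(y(t)-y(s))\LL\big)$, so \eqref{e:decay} gives
\begin{equation}\label{e:duhamel}
\|h(t)\|_\alpha\le K\int_0^te^{-\omega_1(t-s)/2}\left(\eps_1\|h(s)\|_\alpha+\|\chi\tilde g(s)\|\right)ds .
\end{equation}
For small $\eps_1$, Young's inequality and Lemma \ref{L:small} imply
\begin{equation}\label{e:hbound}
\sup_{t<t_*}\|h(t)\|_\alpha^2+\int_0^{t_*}\|h(t)\|_\alpha^2\,dt\le K\eps^2 .
\end{equation}

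We turn to the speed and the unweighted norm. Let $v=\tilde g+h$ and
\[
I(t)=H(\phi_c)+\langle H'(\phi_c),v\rangle .
\]
The full perturbation satisfies
\[
v_t=\LL_cv+(\dot y-c)(\phi_c'+v')-\dot c\,\partial_c\phi_c+\mathcal Q,\qquad\|\chi^2\mathcal Q\|\le K\|\chi v\|^2 .
\]
By \eqref{e:adj} and $\langle H'(\phi_c),\phi_c'\rangle=0$, all linear terms in $\dot I$ cancel, leaving
\[
\dot I=\dot c\,\langle\partial_cH'(\phi_c),v\rangle+\langle H'(\phi_c),(\dot y-c)v'+\mathcal Q\rangle .
\]
Thus \eqref{e:mod}, \eqref{e:hbound} and Lemma \ref{L:small} give
\begin{equation}\label{e:I}
\int_0^{t_*}|\dot I|\,dt\le K\int_0^{t_*}\left(\|h\|_\alpha^2+\|\chi\tilde g\|^2\right)dt\le K\eps^2 .
\end{equation}
Since $H''$ is coercive near $\phi_{c_0}$, the quantity $H(w)-I(t)$ is comparable to $\|v(t)\|^2$. The conservation of $H$ and \eqref{e:I} therefore give $\|v(t)\|\le K\eps$. It follows that $|H(\phi_c)-H(\phi_{c_0})|\le K\eps$, and hence $|c-c_0|\le K\eps$ by \eqref{e:VK}.

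The left side of \eqref{e:boot} is now at most $K\eps<\eps_1/2$. Since $\NN$ is bounded and Lipschitz near the orbit, the solution and its decomposition can be continued. Hence $t_*=\infty$.

Finally, $\|\Theta\tilde g\|\to0$ by Lemma \ref{L:small}, and so $\|\chi\tilde g\|\to0$. Taking the upper limit in \eqref{e:duhamel} gives $\|h\|_\alpha\to0$. By \eqref{e:I}, $I(t)$ converges, and therefore so does $H(\phi_{c(t)})$. Then \eqref{e:VK} shows that $c(t)$ has a limit $c_+$, and $\dot y\to c_+$ by \eqref{e:mod}. This proves \eqref{e:orbital} and \eqref{e:asymptotic}.
\end{proof}

\begin{remark}
The map $\eta\mapsto b$ is locally Lipschitz. Thus \eqref{e:orbital} also keeps $B$ within $K\eps$ of a translate of $B_{c_0}$ in $H^1$, and hence uniformly. By reversibility, the same conclusions hold for negative times.
\end{remark}

\begin{remark}
Theorem \ref{T:main} concerns the Lagrangian system \eqref{e:AA}, which is the setting of the conjecture in \cite{AFKKK}. The energy norm does not control $R$ pointwise, and we do not claim that $R$ stays positive. Indeed, the density can blow up for data of small energy \cite{BCK}. By uniqueness, the theorem applies to a classical solution of the Eulerian equations for as long as it exists, and it provides a global continuation in Lagrangian variables.
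\end{remark}

\end{document}
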